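\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Ave}{Ave}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title[A short proof of Alspach's theorem]{A short proof of Alspach's theorem on $X_p\otimes X_p$ and independent sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B20; Secondary 46E30}
\keywords{complemented subspace, independent sum, factorization of the identity}

\begin{abstract}
Alspach proved that if $X_p\otimes X_p$, $p>2$, is complemented in a $(p,2)$-sum of subspaces of $L_p$ with uniformly unconditional bases, then the projection onto finitely many summands preserves a complemented copy of it. He deduced that $X_p\otimes X_p$ has no complemented copy in any of the Bourgain--Rosenthal--Schechtman spaces $R_p^\alpha$. We give a short proof of both results, with no assumption about bases. The proof studies one linear functional, an iterated limit of the diagonal entries of an operator.
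\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main result of Alspach's memoir \cite[Theorem 8.3 and Corollary 8.4]{A}. That result separates two constructions of complemented subspaces of $L_p$, the tensor products of Schechtman \cite{S} and the transfinite independent sums of Bourgain, Rosenthal and Schechtman \cite{BRS}. It appears below as Theorem~\ref{main} and Corollary~\ref{scale}. Our argument removes the hypothesis that the summands have unconditional bases, which answers Problem 3 of \cite[Section 9]{A}.

Both constructions grew out of Rosenthal's work, so we begin with the two facts that we need from it.

\begin{theorem}[Rosenthal's inequality {\cite[Theorem 3]{R}}]\label{ros}
For $2<p<\infty$ and independent mean zero $g_1,\dots,g_n\in L_p$,
\[
\Big\|\sum g_i\Big\|_p\sim\max\Big\{\Big(\sum\|g_i\|_p^p\Big)^{1/p},\Big(\sum\|g_i\|_2^2\Big)^{1/2}\Big\},
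\]
where $\sim$ denotes equivalence with constants depending only on $p$.
\end{theorem}

The second fact concerns the sequence spaces normed by
\[
\max\Big\{\Big(\sum|a_i|^p\Big)^{1/p},\Big(\sum w_i^2a_i^2\Big)^{1/2}\Big\},\qquad 0<w_i\le1.
\]
By \cite[Theorem 13]{R}, all those for which
\begin{equation}\tag{$*$}
\sum_{w_i<\epsilon}w_i^{2p/(p-2)}=\infty\qquad\text{for every }\epsilon>0
\end{equation}
are isomorphic. Their common isomorphism type is called $X_p$. The only other result that the proof of the main theorem quotes is the Khintchine--Kahane inequality.

The proof in \cite{A}, which is the only one we know of, occupies Sections 4--8 of that work. It selects subsequences in the two factors of $X_p\otimes X_p$ by playing two interlocking games, and a chain of combinatorial lemmas shows that the number of summands in use eventually stops growing. We replace this selection by a linear functional $\tau$ on the operators on $X_p\otimes X_p$. It is fixed before any embedding is given, and $\tau(I)=1$.

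Section 1 describes the spaces and defines $\tau$. In Section 2 we show that $\tau$ is countably additive over the summands of a $(p,2)$-sum. This takes one averaging estimate, applied once to rows and once to columns, and it already gives the result on $R_p^\alpha$. In Section 3 we show that the identity factors through $U$ whenever $\tau(U)\ne0$. Here all the rows are chosen first and all the columns afterwards. Section 4 combines the two facts, and Section 5 contains some further comments.

Several ingredients have earlier sources. The comparison of $K^{1/2}$ with $K^{1/p}$ along a row of small weight is Alspach's idea, and Lemma~\ref{key} is an averaged version of \cite[Lemmas 4.1 and 7.1]{A}. Extracting a diagonal with random signs is Tong's argument \cite[Proposition 1.c.8]{LT}. Lemma~\ref{fold} combines Rosenthal's averaging projection \cite[Lemma 7]{R} with the folding of a matrix into a triangle in \cite[Lemmas 6.6 and 6.7]{A}. Proposition~\ref{factor} is a triangular variant of \cite[Proposition 6.3]{A}, and uses the same kind of perturbation argument. Iterated ultrafilter limits of diagonal entries were used for biparameter Haar multipliers in \cite{LMMS}. Related factorization theorems for $X_p$ and $R_p^\alpha$ are due to Konstantos and Motakis \cite{KM1,KM2}. We prove everything that we take from these sources.

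Scalars are real, subspaces are closed, operators are bounded, and $2<p<\infty$. All $L_p$ spaces are over probability spaces. We write $\Ave$ for the average over all choices of finitely many signs. References to \cite{A} follow the numbering of the arXiv version.

\section{The spaces and the functional $\tau$}

For subspaces $X,X'$ of $L_p[0,1]$, Schechtman's product $X\otimes X'$ is the closed span of the functions $x(s)x'(t)$ in $L_p([0,1]^2)$. By Fubini's theorem an isomorphism of either factor induces an isomorphism of the product. We may therefore use any convenient copy of $X_p$.

Partition $\N$ into infinite sets $\Gamma_1,\Gamma_2,\dots$, and let $\mu$ be the measure on $\N$ which gives each $i\in\Gamma_m$ the mass $\mu_i=2^{-m}$. Let $(f_i)$ be independent symmetric $\{-1,0,1\}$-valued functions with $\int|f_i|=\mu_i$. The weights $\|f_i\|_2/\|f_i\|_p=\mu_i^{1/2-1/p}$ satisfy $(*)$, so $(f_i)$ spans a copy of $X_p$.

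\begin{definition}
Let $E$ be the completion of the finitely supported matrices $x=(x_{ij})$ under the maximum of the four norms
\begin{gather*}
\Big(\sum_{i,j}\mu_i\mu_j|x_{ij}|^p\Big)^{1/p},\qquad
\Big(\sum_i\mu_i\Big(\sum_j\mu_jx_{ij}^2\Big)^{p/2}\Big)^{1/p},\\
\Big(\sum_j\mu_j\Big(\sum_i\mu_ix_{ij}^2\Big)^{p/2}\Big)^{1/p},\qquad
\Big(\sum_{i,j}\mu_i\mu_jx_{ij}^2\Big)^{1/2}.
\end{gather*}
We write $e_{ij}$ for the matrix units, $u_{ij}=(\mu_i\mu_j)^{-1/p}e_{ij}$ for their normalizations, and $e_{ij}^*,u_{ij}^*$ for the respective coordinate functionals.
\end{definition}

The next formula is Schechtman's \cite{S}; see also \cite[Proposition 1.3]{A}.

\begin{proposition}\label{model}
We have $\|\sum x_{ij}f_i\otimes f_j\|_p\sim\|x\|_E$. Thus $E$ is isomorphic to $X_p\otimes X_p$.
\end{proposition}

\begin{proof}
Let $(h_j)$ be a finite sequence in a Hilbert space $H$. By symmetry and the Khintchine--Kahane inequality, $\|\sum f_jh_j\|_{L_p(H)}$ and $\|\sum\|h_j\|f_j\|_p$ are both equivalent to $\|(\sum\|h_j\|^2f_j^2)^{1/2}\|_p$. Hence Theorem~\ref{ros} gives
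\begin{equation}\label{hilb}
\Big\|\sum f_jh_j\Big\|_{L_p(H)}^p\sim\sum\mu_j\|h_j\|^p+\Big(\sum\mu_j\|h_j\|^2\Big)^{p/2}.
\end{equation}
Put $g_i=\sum_jx_{ij}f_j$. The scalar case of \eqref{hilb} in the first variable yields
\[
\Big\|\sum_i f_i\otimes g_i\Big\|_p^p\sim\sum_i\mu_i\|g_i\|_p^p+\int\Big(\sum_i\mu_ig_i^2\Big)^{p/2}.
\]
Applying \eqref{hilb} to each $g_i$ in the first term gives the first two norms. Applying it to the second term, with $H=\ell_2$ and $h_j=(\mu_i^{1/2}x_{ij})_i$, gives the other two.
\end{proof}

The following properties can be read off from the four norms, using $\mu_i\le1$.
\begin{enumerate}
\item[(E1)] The basis $(e_{ij})$ is $1$-unconditional. The transposition $\theta$ is an isometry, and so is every $\mu$-preserving permutation of the rows or of the columns.
\item[(E2)] For finite sets $A$ and $B$, $\|1_{A\times B}\|=\varphi(\mu(A))\varphi(\mu(B))$, where $\varphi(t)=\max\{t^{1/p},t^{1/2}\}$.
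\item[(E3)] $(\sum|a_{ij}|^p)^{1/p}\le\|\sum a_{ij}u_{ij}\|\le(\sum a_{ij}^2)^{1/2}$.
\item[(E4)] $\|\sum_ja_ju_{ij}\|=\max\{(\sum|a_j|^p)^{1/p},(\sum\mu_j^{1-2/p}a_j^2)^{1/2}\}$, which does not depend on $i$.
\end{enumerate}

We turn to the second construction.

\begin{definition}[{\cite[Definition 2.2]{A}}]
Let $(Y_n)$ be subspaces of $L_p$ and let $0\le w_n\le1$. For $y=(y_n)$ with $y_n\in Y_n$ put
\[
|y|_p=\Big(\sum\|y_n\|_p^p\Big)^{1/p},\qquad |y|_2=\Big(\sum w_n^2\|y_n\|_2^2\Big)^{1/2}.
\]
The \emph{$(p,2)$-sum} $(\sum Y_n)_{p,2,(w_n)}$ consists of those $y$ for which $\|y\|=\max\{|y|_p,|y|_2\}$ is finite. The projection onto its first $N$ summands is denoted by $P_N$.
\end{definition}

Note that $|\cdot|_2$ is a Hilbertian seminorm and that $P_Ny\to y$ for every $y$.

The spaces $R_p^\alpha$, $\alpha<\omega_1$, are defined recursively. The space $R_p^0$ consists of the constants, and $R_p^{\alpha+1}$ is the sum of two disjointly supported copies of $R_p^\alpha$, each compressed to a set of measure $1/2$. For a limit ordinal $\beta$, $R_p^\beta$ is spanned by the constants and independent copies of the spaces $R_{p,0}^\alpha$, $\alpha<\beta$, where $R_{p,0}^\alpha$ is the mean zero part of $R_p^\alpha$. From this and Theorem~\ref{ros} we have isomorphisms
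\begin{equation}\label{brs}
R_p^{\alpha+1}\cong R_p^\alpha\oplus R_p^\alpha,\qquad
R_p^\beta\cong\R\oplus\Big(\sum_{\alpha<\beta}R_{p,0}^\alpha\Big)_{p,2,(1)}.
\end{equation}

To define $\tau$, take free ultrafilters $\mathcal V,\mathcal V_1,\mathcal V_2,\dots$ on $\N$ with $\Gamma_m\in\mathcal V_m$, and let
\[
\cU=\big\{H\subset\N:\{m:H\in\mathcal V_m\}\in\mathcal V\big\}.
\]
This is a free ultrafilter, and each of its members meets infinitely many of the sets $\Gamma_m$ in an infinite set. (In the language of \cite{A}, each member contains a rich set.)

\begin{remark}\label{select}
Call a nonempty finite subset of a single $\Gamma_m$ a \emph{block}. Let $H\in\cU$ and $s\in\{1,\frac12,\frac14,\dots\}$. There are arbitrarily large $m$ for which $H\cap\Gamma_m$ is infinite, and any $s2^m$ points of this set form a block of measure $s$. Thus $H$ contains blocks of measure $s$ with arbitrarily many points. Moreover, we can pick the points of such a block one at a time, avoiding at each step a finite set that depends on the earlier choices.
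\end{remark}

\begin{definition}
For an operator $U$ on $E$ put $\diag(U)(i,j)=e_{ij}^*(Ue_{ij})$ and
\[
\tau(U)=\lim_{i\to\cU}\lim_{j\to\cU}\diag(U)(i,j).
\]
\end{definition}

The functional $\tau$ is linear, $|\tau(U)|\le\|U\|$, and $\tau(I)=1$.

\section{Operators on $X_p\otimes X_p$ which factor through $(p,2)$-sums}

Throughout this section $Y$ is a $(p,2)$-sum, and $T:E\to Y$ and $S:Y\to E$ are arbitrary operators. We first limit the number of disjoint groups of summands that can contribute to the diagonal of $ST$ along the same rows.

\begin{lemma}\label{key}
Let $A,B_1,\dots,B_K$ be blocks of measure $1$, where $A$ has at least $K$ points and the $B_k$ are pairwise disjoint. Let $N_1<\dots<N_{K+1}$ and $Q_k=P_{N_{k+1}}-P_{N_k}$. If $\delta>0$ and
\[
|\diag(SQ_kT)|\ge\delta\quad\text{on }A\times B_k\qquad(1\le k\le K),
\]
then $\delta\le2\|S\|\|T\|K^{1/p-1/2}$. The same is true with $B_k\times A$ in place of $A\times B_k$.
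\end{lemma}

\begin{proof}
Put $B=\bigcup B_k$. By the parallelogram law, (E1) and (E2),
\[
\sum_{i\in A}\sum_{j\in B}|Te_{ij}|_2^2
=\Ave\Big|T\sum_{A\times B}\pm e_{ij}\Big|_2^2\le\|T\|^2K.
\]
Since $\mu(A)=1$, we can fix $i\in A$ with $\sum_{j\in B}|Te_{ij}|_2^2\le\|T\|^2K\mu_i$. For signs $(\sigma_j)_{j\in B}$ let
\[
y=\sum_{k=1}^KQ_kT\Big(\sum_{j\in B_k}\sigma_je_{ij}\Big).
\]
Each vector in parentheses has norm $\mu_i^{1/p}$, and the $Q_k$ project onto disjoint sets of summands. Therefore
\[
|y|_p^p\le\|T\|^pK\mu_i,\qquad
\Ave|y|_2^2=\sum_k\sum_{j\in B_k}|Q_kTe_{ij}|_2^2\le\|T\|^2K\mu_i.
\]
As $K\mu_i\le1$, it follows that $\Ave\|y\|\le2\|T\|(K\mu_i)^{1/p}$.

On the other hand, $\Ave\sigma_je_{ij}^*(Sy)=\diag(SQ_kT)(i,j)$ for $j\in B_k$. Taking absolute values of matrices entry by entry, we get $\Ave|Sy|\ge\delta1_{\{i\}\times B}$. By (E1) and (E2),
\[
\delta\mu_i^{1/p}K^{1/2}\le\big\|\Ave|Sy|\big\|\le\Ave\|Sy\|\le2\|S\|\|T\|(K\mu_i)^{1/p}.
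\]
This proves the first assertion. For the second, apply the first to $\theta S$ and $T\theta$.
\end{proof}

The lemma lets us move a limit in $N$ past the two limits which define $\tau$. Its first assertion handles the limit in $j$, and its second handles the limit in $i$.

\begin{proposition}\label{additive}
$\tau(ST)=\lim_{N\to\infty}\tau(SP_NT)$.
\end{proposition}

\begin{proof}
Put $d_N=\diag(S(I-P_N)T)$ and $g_N(i)=\lim_{j\to\cU}d_N(i,j)$. These functions are uniformly bounded, and $d_N\to0$ pointwise. If the proposition fails, there are $\delta>0$ and an infinite set $M$ such that
\begin{equation}\label{bad}
\Big|\lim_{i\to\cU}g_N(i)\Big|>2\delta\qquad(N\in M).
\end{equation}
By shrinking $M$ we may assume that $(g_N)_{N\in M}$ converges pointwise to a function $g$. Fix $K$ with $2\|S\|\|T\|K^{1/p-1/2}<\delta$. We shall contradict Lemma~\ref{key}, in whose notation
\[
\diag(SQ_kT)=d_{N_k}-d_{N_{k+1}}.
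\]
All the $N_k$ below are taken from $M$. All blocks have measure $1$ and are supplied by Remark~\ref{select}, with each $B_k$ disjoint from its predecessors.

\smallskip
\emph{Case 1: $\{i:|g(i)|>\delta\}\in\cU$.} Choose a block $A$ in this set with at least $K$ points. Choose $N_1$ so that $|g_N|>\delta$ on $A$ for all $N\ge N_1$ in $M$. Given $N_k$, the set
\[
\{j:|d_{N_k}(i,j)|>\delta\text{ for all }i\in A\}
\]
belongs to $\cU$, so it contains a block $B_k$. Since $d_N\to0$ on the finite set $A\times B_k$, there is $N_{k+1}>N_k$ with $|d_{N_k}-d_{N_{k+1}}|>\delta$ on $A\times B_k$. After $K$ steps we have contradicted the first assertion of the lemma.

\smallskip
\emph{Case 2: $\{i:|g(i)|\le\delta\}\in\cU$.} Start with any $N_1$. Given $N_k$, the set $\{i:|g_{N_k}(i)-g(i)|>\delta\}$ belongs to $\cU$ by \eqref{bad}, so it contains a block $B_k$. Since $g_N\to g$ along $M$, there is $N_{k+1}>N_k$ with $|g_{N_k}-g_{N_{k+1}}|>\delta$ on $B_k$. After $K$ steps, the set
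\[
\{j:|d_{N_k}(i,j)-d_{N_{k+1}}(i,j)|>\delta\text{ for all }k\le K\text{ and }i\in B_k\}
\]
is a finite intersection of members of $\cU$. It therefore contains a block $A$ with at least $K$ points. This contradicts the second assertion of the lemma.
\end{proof}

\section{Factoring the identity of $X_p\otimes X_p$}

The functional $\tau$ sees only those entries for which $j$ is chosen long after $i$. We first check that a set of entries of this shape carries a complemented copy of all of $E$.

\begin{definition}
Let $F_1,F_1',F_2,F_2',\dots$ be pairwise disjoint blocks, let $G_1,G_2,\dots$ be pairwise disjoint blocks, and suppose that $\mu(F_a)=\mu(F_a')=\mu(G_a)=\mu_a$ for every $a$. The associated \emph{staircase} is
\[
\Delta=\bigcup_b\Phi_b\times G_b,\qquad\text{where }\Phi_b=\bigcup_{a\le b}(F_a\cup F_a').
\]
\end{definition}

\begin{lemma}\label{fold}
Let $D$ be the basis projection onto a staircase $\Delta$. There are operators $J,L$ on $E$, of norm at most $2$, such that $LJ=I$, $DJ=J$ and $LD=L$.
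\end{lemma}

\begin{proof}
The map $J_0e_{ab}=1_{F_a\times G_b}$ preserves each of the four norms. For finitely supported $x$, let $(L_0x)_{ab}$ be the mean of $x$ over $F_a\times G_b$. We obtain $J_0L_0x$ by restricting $x$ to the union of these rectangles and then averaging over permutations of the rows within each $F_a$ and of the columns within each $G_b$. Hence $\|L_0\|\le1$ by (E1). Define $J_1,L_1$ in the same way with $F_a'$ in place of $F_a$. Then $L_0J_0=L_1J_1=I$ and $L_0J_1=L_1J_0=0$.

Let $\Pi$ be the basis projection onto $\{(a,b):a\le b\}$, and put
\[
J=J_0\Pi+J_1\theta(I-\Pi),\qquad L=\Pi L_0+(I-\Pi)\theta L_1.
\]
These operators have norm at most $2$, and $LJ=I$. They involve only the rectangles $F_a\times G_b$ and $F_a'\times G_b$ with $a\le b$, all of which lie in $\Delta$.
\end{proof}

\begin{proposition}\label{factor}
If $U$ is an operator on $E$ and $\tau(U)\ne0$, then there are operators $V,J$ on $E$ with $VUJ=I$.
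\end{proposition}

\begin{proof}
We may assume that $\tau(U)=1$. Put $W=U-I$ and $\epsilon=1/24$. It is enough to find a staircase with $\|DWD\|\le3\epsilon$. Indeed, Lemma~\ref{fold} then gives
\[
\|LUJ-I\|=\|LDWDJ\|\le12\epsilon=\tfrac12,
\]
and we take $V=(LUJ)^{-1}L$.

Write $c(i,j;k,l)=u_{kl}^*(Wu_{ij})$ and $v(i,k)=\lim_{j\to\cU}c(i,j;k,j)$. Applying (E3) to the vector $Wu_{ij}$ and to the functional $u_{kl}^*W$, we have
\begin{equation}\label{decay}
\sum_{k,l}|c(i,j;k,l)|^p\le\|W\|^p,\qquad\sum_{i,j}|c(i,j;k,l)|^2\le\|W\|^2.
\end{equation}
Taking limits in finite partial sums shows that $\sum_k|v(i,k)|^p$ and $\sum_i|v(i,k)|^2$ are finite. So $v(i,k)\to0$ when one index is fixed and the other tends to infinity. Also $\lim_{i\to\cU}v(i,i)=\tau(W)=0$.

\smallskip
\emph{The rows.} Use Remark~\ref{select} to choose disjoint blocks $F_1,F_1',F_2,F_2',\dots$ of the required measures in the set $\{i:|v(i,i)|<\epsilon\}\in\cU$. Let $i_1,i_2,\dots$ be their points in the order of selection. By avoiding a finite set at each step we can arrange that
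\begin{equation}\label{rows}
|v(i_s,i_s)|<\epsilon,\qquad|v(i_s,i_t)|<\epsilon2^{-s-t}\quad(s\ne t).
\end{equation}

\emph{The columns.} Let $H_b$ be the set of all $j$ such that \eqref{rows} holds for all $i_s,i_t\in\Phi_b$ when $v(i,k)$ is replaced by $c(i,j;k,j)$. Since $\Phi_b$ is finite, $H_b\in\cU$. Choose successively disjoint blocks $G_b\subset H_b$ of measure $\mu_b$, and let $j_1,j_2,\dots$ be their points in the order of selection. When picking $j_n\in G_b$ we require that
\begin{equation}\label{cols}
\sum_{m<n}\ \sum_{i,k\in\Phi_b}\big(|c(i,j_n;k,j_m)|+|c(k,j_m;i,j_n)|\big)<\epsilon2^{-n}.
\end{equation}
By \eqref{decay} this excludes only finitely many candidates.

\smallskip
\emph{The estimate.} The matrix of $DWD$ consists of the entries $c(i,j;k,l)$ with $(i,j),(k,l)\in\Delta$. Split it into three parts. The diagonal part has norm at most $\epsilon$, by (E1) and the definition of $H_b$. The entries with $j\ne l$ have absolute sum at most $\epsilon$ by \eqref{cols}, so they define an operator of norm at most $\epsilon$. What remains is the sum over $s\ne t$ of the operators
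\[
x\mapsto\sum_{j:\ (i_s,j),(i_t,j)\in\Delta}c(i_s,j;i_t,j)\,u_{i_sj}^*(x)\,u_{i_tj}.
\]
Such an operator moves one row to another and multiplies its coefficients by numbers of modulus less than $\epsilon2^{-s-t}$. By (E1) and (E4) its norm is at most $\epsilon2^{-s-t}$. These bounds sum to at most $\epsilon$, and hence $\|DWD\|\le3\epsilon$.
\end{proof}

\section{Complemented copies of $X_p\otimes X_p$ in $(p,2)$-sums and in $R_p^\alpha$}

We can now prove \cite[Theorem 8.3]{A} for arbitrary summands.

\begin{theorem}\label{main}
Let $(Y_n)$ be any sequence of subspaces of $L_p$, let $0\le w_n\le1$, and let $Y=(\sum Y_n)_{p,2,(w_n)}$. Suppose that $T:X_p\otimes X_p\to Y$ is an isomorphic embedding with complemented range. Then for every sufficiently large $N$ there is a subspace $Z$ of $X_p\otimes X_p$ such that $Z$ is isomorphic to $X_p\otimes X_p$, $P_NT|_Z$ is an isomorphism, and $P_NT(Z)$ is complemented in $Y$.
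\end{theorem}

\begin{proof}
By Proposition~\ref{model} we may replace $X_p\otimes X_p$ by $E$. Let $P$ be a projection onto the range of $T$ and put $S=T^{-1}P$, so that $ST=I$. By Proposition~\ref{additive}, $\tau(SP_NT)\to1$. For all large $N$, Proposition~\ref{factor} therefore provides $V$ and $J$ with
\[
VSP_NTJ=I.
\]
Both $J$ and $P_NTJ$ have left inverses, so they are isomorphic embeddings. Thus $Z=J(E)$ is isomorphic to $E$, and $P_NT|_Z$ is an isomorphism. Finally, $P_NTJVS$ is a projection of $Y$ onto $P_NT(Z)$.
\end{proof}

The next result is \cite[Corollary 8.4]{A}. We derive it directly from Proposition~\ref{additive}, since it does not need Section 3.

\begin{corollary}\label{scale}
No space $R_p^\alpha$, $\alpha<\omega_1$, has a complemented subspace isomorphic to $X_p\otimes X_p$.
\end{corollary}

\begin{proof}
Call a Banach space $Y$ \emph{null} if $\tau(ST)=0$ for all operators $T:E\to Y$ and $S:Y\to E$. This property passes to isomorphic spaces and to complemented subspaces. It passes to finite direct sums because $\tau$ is linear, and then to $(p,2)$-sums by Proposition~\ref{additive}.

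The space $R_p^0=\R$ is null, since the diagonal of a rank one operator has the form $x^*(u_{ij})u_{ij}^*(x)$, which tends to $0$ as $j\to\infty$. As $R_{p,0}^\alpha$ is complemented in $R_p^\alpha$, \eqref{brs} and transfinite induction show that every $R_p^\alpha$ is null. But $E$ is not null, because $\tau(I)=1$.
\end{proof}

\begin{remark}
The corollary also holds for the conjugate index $q\in(1,2)$, where $X_q$ is the span of $(f_i)$ in $L_q$. The orthogonal projections onto the span of $(f_i)$ and onto $R_p^\alpha$ are bounded on $L_p$; see \cite[Theorem 4]{R} for the first, and \cite{BRS} or \cite[Section 4]{KM1} for the second. Hence $(X_q\otimes X_q)^*\cong X_p\otimes X_p$ and $(R_q^\alpha)^*\cong R_p^\alpha$, and the assertion follows by duality.
\end{remark}

\section{Further remarks and open problems}

\begin{enumerate}
\item[1.] The symmetry of $E$ is essential in Case 2 of Proposition~\ref{additive}. If the third of the four norms is omitted, the resulting space is isomorphic to a $(p,2)$-sum of its rows. On that space the same iterated limit is $0$ for every $P_N$ and $1$ for the identity.

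\item[2.] For every operator $U$ on $X_p\otimes X_p$ we have $\tau(U)+\tau(I-U)=1$. By Proposition~\ref{factor} the identity factors through $U$ or through $I-U$. This is the primary factorization property, which was proved for $X_p$ in \cite{KM1}. If $VUJ=I$, then $UJV$ is a projection onto a copy of $X_p\otimes X_p$ inside the range of $U$. So in any decomposition of $X_p\otimes X_p$ into two summands, one of them contains a complemented copy of the whole space. This answers the first question in Problem 6 of \cite[Section 9]{A}. Our argument does not decide the further question raised there, whether $X_p\otimes X_p$ is primary.

\item[3.] Sections 2 and 3 of \cite{A} contain a separate theorem, the isomorphic classification of the spaces $R_p^\alpha$. We have neither used nor reproved it.
\end{enumerate}

\end{document}
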